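# Communicating finite-state machines with rational channels: a complete classification

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pachl (1982) proved that deadlock is decidable for communicating finite-state machines arranged in a directed cycle, provided that the reachable channel contents form rational relations. He asked whether this holds for all communication graphs. We show that it does not, and we determine exactly the graphs for which it does. Under the rationality promise, deadlock and reachability are decidable if and only if no two cycles of the underlying undirected graph share a vertex.

## 1. Introduction

A *protocol* consists of a finite directed multigraph $G$, with loops allowed, and a nondeterministic finite-state process at each vertex. Each edge is an unbounded perfect FIFO channel with a finite alphabet. A transition sends one message on an outgoing edge or receives one from an incoming edge.

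A *composite state* $S$ is a tuple of process states. A *configuration* is a composite state together with the channel contents. Initially, every process is in its initial state and all channels are empty. A composite state is *stable* if it is reachable with all channels empty. A *deadlock* is a configuration with empty channels in which no process has a send transition available.

Let $\mathbf L(S)$ be the set of tuples of channel contents reachable with $S$. The protocol has the *rational channel property* if every $\mathbf L(S)$ is a rational relation, that is, is accepted by a nondeterministic multitape automaton. It has the stronger *recognizable channel property* if every $\mathbf L(S)$ is recognizable, that is, a finite union of products of regular languages. These properties are promises: an algorithm is not given automata for the relations.

### Previous results

Reachability is undecidable in general [2]. Without a promise, stability is decidable exactly when the underlying undirected graph is a forest [9, §7]. Pachl also proved the following.

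- Under the recognizable channel property, reachability is decidable on every graph [9, Corollary 9.6].
- Under the rational channel property, deadlock is decidable on directed cycles [9, Corollary 8.7].
- Under the rational channel property, stability is decidable for two parallel channels, and for one graph consisting of two 2-vertex cycles joined by an edge [9, Theorems 10.3 and 10.4]. He remarks that some similar graphs can be treated too.

The general rational case is his Open Problem 9.2, which his conclusion calls "the key open question".

Later work obtains decidability from other restrictions, such as half-duplex [3], greedy [5] or input-bounded [1] communication. There are also classifications of topologies for mixed lossy and perfect channels [4] and for pushdown processes [6, 8]. These results do not settle the rational case. To my knowledge, Pachl's results have remained the best available for it.

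### The new result

A *cycle* will mean a simple cycle of the underlying undirected multigraph. A loop is a cycle, and so is a pair of edges joining the same two vertices. Call $G$ *cycle-disjoint* if no two distinct cycles share a vertex.

**Theorem 1.**

**(a)** There is an algorithm that, given a protocol with the rational channel property on a cycle-disjoint graph and a recognizable set of configurations, decides whether the set contains a reachable configuration. In particular, it decides deadlock, stability and control-state reachability.

**(b)** Let $G$ be any graph that is not cycle-disjoint. From a deterministic Turing machine $M$ one can compute a protocol on $G$ that has the rational channel property, whether or not $M$ halts, and that can reach a deadlock if and only if $M$ halts on empty input. Stability and control-state reachability are likewise undecidable on $G$ under the promise.

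Part (b) answers Pachl's problem negatively. Part (a) extends his rational-channel theorems to any number of disjoint cycles, with arbitrary orientations, connected in a tree-like fashion. It does not follow from his theorem on recognizable channels, since the two promises already differ for two parallel channels [9, Example 9.1]. The dividing line does not depend on the directions of the channels.

Three ideas in the proof of (a) come from [9]: searching in parallel for a run and a certificate, rescheduling runs, and cutting a channel with a finite automaton. The new ingredient is a class of invariants that survives repeated cutting. In (b), the use of a unary tape to test a linear equation is in the spirit of Ibarra [7]. The main work there is to keep the *entire* reachability set rational, under all interleavings.

## 2. Preliminaries

A set of configurations is rational, or recognizable, if its part at each composite state is. We use the following standard facts [10].

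- Rational relations are closed under finite union, componentwise concatenation, Cartesian product, projection, and intersection with recognizable relations.
- A rational relation with one coordinate is a regular language.
- Recognizable relations are effectively closed under Boolean operations and have decidable emptiness.

Rational relations are also closed under *splitting*, which replaces a coordinate $w$ by all pairs $(w',w'')$ with $w=w'w''$. The automaton simply switches tapes at a nondeterministically chosen moment. It follows that they are closed under left quotients by products of regular languages. They are also closed under fixing the values of some coordinates.

In Section 3 we allow silent transitions, which only strengthens (a). The protocols constructed for (b) have none.

## 3. Decidability on cycle-disjoint graphs

### 3.1 Reduction to a single target

It suffices to treat a target $\{(s_j)_j\}\times\prod_e K_e$ with each $K_e$ regular. Allow process $j$ to move silently from $s_j$ into fresh states. There it reads a word of $K_e$ from each incoming channel $e$ in turn, and then enters a fresh final state.

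In any run, the new steps can be postponed until after all the old ones. Hence the original target is reachable if and only if the tuple of final states is stable. For the same reason, each new relation $\mathbf L(S')$ is a left quotient of an old one by a product of regular languages. The promise is therefore preserved.

Different connected components run independently and inherit the promise by projection. So define an *instance* to be a protocol on a connected cycle-disjoint graph, together with a target configuration $t$ whose channels are empty.

### 3.2 Graphs without bridges

A connected cycle-disjoint graph without bridges is a single vertex or a single cycle. Let $B$ be the recognizable set of configurations in which at most one channel holds more than one message.

**Lemma 2.** On such a graph, if $t$ is reachable, then it is reachable by a run inside $B$.

*Proof.* Fix a run to $t$. We re-execute each process's sequence of transitions, in rounds, so that between rounds at most one channel is nonempty. The $k$-th message received on a channel equals the $k$-th message sent on it. Thus a pending receive is enabled whenever its channel is nonempty.

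Suppose all channels are empty. Execute the unexecuted step that came first in the original run. It is not a receive, because its matching send would already have been executed and the channel would be nonempty. So it is enabled.

Suppose exactly one channel $e$ is nonempty. If the next step of some process is silent or uses $e$, execute it. Otherwise, let each unfinished process point to the edge used by its next step. This edge lies in the path $G-e$. It is empty now and at the end, so the process at its other end is also unfinished. Following the pointers in this finite path, we find two processes that point to the same edge. Execute the send and then the receive.

Every round stays in $B$ and ends with at most one nonempty channel. ∎

### 3.3 Tame invariants

An *invariant* is a set of configurations that contains the initial one and is closed under steps.

A bridge $e$ separates the graph into an *upstream* side, containing its sender, and a *downstream* side. Write a configuration as $(x,y,z)$, where $x$ is the upstream configuration, $y$ is the content of $e$, and $z$ is the downstream configuration. Let $z_0$ be the initial downstream configuration. For a set $I$ of configurations and a set $C$ of upstream configurations, put
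$$I[C,y]=\{z:\ (x,y,z)\in I\text{ for some }x\in C\}.$$
Call $I$ *tame* if it is rational and, for every bridge and every recognizable $C$, only finitely many different sets $I[C,y]$ occur as $y$ varies.

**Lemma 3.** If the reachability set $R$ is rational, it is tame.

*Proof.* Fix $e$ and $C$. The language $Q=\{y:z_0\in R[C,y]\}$ is regular. Let $\mathrm{Post}(w)$ be the set of configurations that the downstream side can reach from $z_0$ while receiving exactly $w$ on $e$. We claim that
$$R[C,y]=\bigcup_{w:\ wy\in Q}\mathrm{Post}(w).$$

For $\supseteq$, start from a reachable $(x,wy,z_0)$ with $x\in C$ and run the downstream side. For $\subseteq$, take a run to $(x,y,z)$ in which $w$ is received on $e$. Then $z\in\mathrm{Post}(w)$, and the upstream steps alone form a run to $(x,wy,z_0)$.

Thus $R[C,y]$ depends only on the right quotient $\{w:wy\in Q\}$. A regular language has finitely many right quotients. ∎

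### 3.4 Certificates

We define certificates of unreachability by induction on the number of edges.

If the graph has no bridge, a certificate is a recognizable set $J$ that contains the initial configuration, excludes $t$, and contains every successor in $B$ of each of its members. These conditions are decidable, since one step transforms a recognizable set effectively into a recognizable set.

Otherwise, a certificate specifies a bridge $e$ and a nondeterministic finite automaton $N$ over its alphabet, possibly with several initial states. Let $D$ be the complete subset automaton of $N$, and write $t=(x_t,\varepsilon,z_t)$. Form the following smaller instances.

- **Upstream, one for each rejecting state $d$ of $D$.** Keep the upstream side. The sender of $e$ also stores a state of $D$, starting with the initial one. Sending $a$ on $e$ becomes a silent step that advances $D$ by $a$. The target is $(x_t,d)$.
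- **Downstream, one for each initial state $r$ and final state $r'$ of $N$.** Keep the downstream side. The receiver of $e$ also stores a state of $N$, starting with $r$. Receiving $a$ on $e$ becomes a silent step along an $a$-transition of $N$. The target is $(z_t,r')$.

The certificate includes a certificate for each of these instances.

Certificates are finite objects, and their validity is decidable. They are also sound. In the bridgeless case this is Lemma 2. In the other case, suppose that a run to $t$ transmits the word $w$ on $e$. If $N$ rejects $w$, an upstream target is reachable. If $N$ accepts $w$, a downstream target is reachable. Both are impossible by induction.

**Lemma 4.** If an instance has a tame invariant $I$ with $t\notin I$, it has a certificate.

*Proof.* If there is no bridge, take $J=I\cap B$. This is a finite union of sets obtained from $I$ by fixing the composite state and all channels but one. Hence it is recognizable.

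Otherwise choose a bridge $e$ and put $Z(y)=I[\{x_t\},y]$. Define $N$ as follows. Its states are the finitely many sets $Z(y)$. Its transitions are $Z(ay)\xrightarrow{a}Z(y)$, for all letters $a$ and words $y$. A state is initial if it contains $z_0$. The only final state is $Z(\varepsilon)$.

Let $D(y)$ be the state that $D$ reaches on $y$, and define
$$I^\uparrow=\{(x,D(y)):(x,y,z_0)\in I\},\qquad I^\downarrow=\{(z,Z):Z\text{ a state of }N,\ z\in Z\}.$$

These are invariants of the upstream and downstream instances respectively. They contain the initial configurations. Steps not involving $e$ are steps of the original protocol. A simulated send changes the witness $y$ to $ya$. A simulated receive along $Z(ay)\xrightarrow{a}Z(y)$ corresponds to a step $(x_t,ay,z)\to(x_t,y,z')$.

They exclude the targets. First, $z_t\notin Z(\varepsilon)$ because $t\notin I$. Second, if $(x_t,y,z_0)\in I$, then $Z(y)$ is initial. Hence $N$ accepts $y$, and $D(y)$ is accepting.

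It remains to show that they are tame. Each has the form
$$I'=\{(c,m):\ (c,w)\in I\text{ for some }w\in W_m\}.$$
Here $c$ is a configuration of the retained side and $m$ is the stored automaton state. The set $W_m$ is a recognizable set of configurations of the removed part, including $e$. For $I^\uparrow$ take $W_d=D^{-1}(d)\times\{z_0\}$. For $I^\downarrow$ take $W_Z=\{(x_t,y_Z)\}$, where $y_Z$ is any word with $Z(y_Z)=Z$. In particular, $I'$ is rational.

Let $e'$ be a bridge of the retained side. It is also a bridge of the whole graph, and the removed part lies on the same side of $e'$ as the process storing $m$. Take sections with respect to $e'$.

- If that side is upstream and $C'$ is recognizable, then $I'[C',y]=I[C,y]$ for the recognizable set $C=\{(x,w):\exists m\ ((x,m)\in C',\ w\in W_m)\}$.
- If that side is downstream, then $I'[C,y]=\{(z,m):\exists w\in W_m\ (z,w)\in I[C,y]\}$, which is determined by $I[C,y]$.

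In both cases only finitely many sections occur. So $I'$ is tame, and induction supplies the remaining certificates. ∎

**Proof of Theorem 1(a).** Search in parallel for a run to $t$ and for a certificate. By soundness, any answer found is correct. By Lemmas 3 and 4, one of the searches succeeds under the promise. ∎

## 4. A three-tape construction

### 4.1 The halting problem and a first counterexample

Encode the configurations of $M$ as words in the usual way, so that the successor map $C\mapsto C'$ is a rational partial function, undefined on halting configurations. Let $T\subseteq A^*\times A^*$ be the rational relation consisting of the pairs
$$(C_1\diamond\cdots\diamond C_n\diamond,\ \ C_{\rm init}\diamond C_1'\diamond\cdots\diamond C_{n-1}'\diamond),\qquad n\ge1,\ C_n\text{ halting}.$$
It contains exactly one pair $(x,x)$ if $M$ halts, and none otherwise.

This already answers Pachl's question for three parallel channels. The sender chooses $(x,y)$ in the rational relation $T\cup\{(x,y):x\ne y\}$ and writes $x\#$ and $y\#$ on the first two channels. It then sends a signal on the third. The receiver waits for the signal and then compares the two channels letter by letter. It succeeds for some choice if and only if $M$ halts.

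Before the signal is received, the contents are path labels of the sender, so they form rational relations. Afterwards, the contents between comparisons are all pairs $(x\#,y\#)$ with $x\ne y$, together with finitely many equal pairs. The contents at the remaining states are quotients of this relation. So the promise holds.

On a general graph, one process may be unable to wait for the other. The next construction needs no waiting.

### 4.2 Statement

For sets $X,Y$ of triples of words, let
$$\mathrm{Res}(X,Y)=\{(u',v'):\ \alpha u'\in X\text{ and }\alpha v'\in Y\text{ for some triple }\alpha\}.$$
Concatenation is componentwise. This relation has six coordinates. It describes what remains when a common prefix is cancelled on each of the three tapes independently.

**Proposition 5.** From $M$ one can compute an alphabet $\Gamma$ and a finite automaton $U$, with labels in $\Gamma^*\times\Gamma^*\times1^*$ and a distinguished state $f$, as follows. Let $U_p$ be the set of labels of paths from the initial state to $p$, and let
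$$V=\{(x,x,1^{2|x|}):x\in\Gamma^*\}.$$

1. $U_f\cap V\neq\emptyset$ if and only if $M$ halts.
2. $\mathrm{Res}(U_p,V)$ is rational for every state $p$.
3. If $p\ne f$ and $(u_1,u_2,u_3)\in U_p$, then $|u_2|\le|u_1|$ and $|u_3|\le2|u_1|$. Every transition from $f$ ends in $f$. Every transition ending in $f$ has empty first component. No label is entirely empty.

The rest of this section proves the proposition.

### 4.3 Matched words and weights

Let $\bar A$ be a barred copy of $A$, let $\Delta=A\cup\bar A$, and let $\Gamma=\Delta\cup\{\#\}$. A word over $\Delta$ is *matched* if its unbarred letters and its barred letters spell the same word over $A$.

In an automaton for $T$, replace each label $(x,y)$ by $x\bar y$. This gives a regular language $L\subseteq\Delta^*$. It has finitely many matched words, and it has at least one if and only if $M$ halts.

Let $W=\Delta^*\#\Delta^*$. Call $w'\#w\in W$ matched if $ww'$ is matched. Put $H=\{a\bar a:a\in A\}^*$.

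A *weighted word* is a word over $\Gamma\times\{-1,0,1\}$. Its *value* is the pair consisting of its underlying word and the sum of its weights. A subset of $\Gamma^*\times\mathbb Z$ is *weighted regular* if it is the set of values of a regular language of weighted words.

Let $K$ be the regular language of words over $\Delta$ weighted in one of the following ways. Letters not mentioned get weight $0$.

- Choose an occurrence of a letter $a\in A$ and an occurrence of a letter $\bar b$ with $b\neq a$. Give $+1$ to the unbarred letters before the former, and $-1$ to the barred letters before the latter.
- Give $-1$ to all barred letters, and $+1$ to a proper subset of the unbarred occurrences.
- Give $+1$ to all unbarred letters, and $-1$ to a proper subset of the barred occurrences.

A total weight of zero witnesses a mismatch or a difference in length. Therefore
$$(w,0)\text{ is a value of }K\iff w\text{ is unmatched}.\tag{1}$$

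Define
$$\begin{aligned}
\mathrm{All}&=\{(\delta,\chi):\delta\in\Gamma^+,\ |\chi|\le|\delta|\},\\
\mathrm{Bad}&=\{(\delta,\chi)\in\mathrm{All}:\delta\in W,\text{ and }\chi\ne0\text{ or }\delta\text{ is unmatched}\},\\
\mathrm{Seed}&=\mathrm{Bad}\cup(\#L\times\{0\}).
\end{aligned}$$
All three are effectively weighted regular. For Bad, take the words of $W$ with weights in $\{0,1\}$ and not all zero, those with weights in $\{0,-1\}$ and not all zero, and the cyclic shifts of the words of $(\#,0)K$. Regular languages are effectively closed under cyclic shift.

Let $\Lambda$ consist of the pairs $(a,a)$ for $a\in\Gamma$, and the pairs $(ba,ab)$ for $a,b\in\Delta$ with exactly one of $a,b$ barred. A *move* takes $\delta\in W$ to $\delta'$ if
$$\delta x_1=x_2\delta'\quad\text{for some }(x_1,x_2)\in\Lambda.$$
Since $\delta$ contains $\#$, the word $x_2$ is then a prefix of $\delta$. So a move rotates one letter to the back, or rotates two letters while exchanging them.

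Moves preserve length and membership in $W$. They take matched words to matched words and unmatched words to unmatched words. Any two shuffles of an unbarred word with a barred word are connected by adjacent exchanges. Hence every matched word of $W$ can be moved into $\#H$.

Let Good be the set of words obtainable by zero or more moves from the matched words of $\#L$. It is finite, and it is nonempty if and only if $M$ halts. We use Good only in the analysis, never in the construction.

### 4.4 The automaton

Write
$$\langle x_1,x_2;\chi\rangle\quad\text{for}\quad(x_1,\ x_2,\ 1^{|x_1|+|x_2|+\chi}).$$
The numbers $\chi$ add under concatenation, and $V=\{\langle x,x;0\rangle:x\in\Gamma^*\}$. In auxiliary sets we also use $\langle x_1,x_2;\chi\rangle$ as a formal triple, with arbitrary $\chi\in\mathbb Z$.

The automaton $U$ has the following parts.

- The initial state $s$ has loops $\langle a,a;0\rangle$ for $a\in\Gamma$. Transitions $\langle a,b;0\rangle$ with $a\ne b$ lead from $s$ to a state $s'$. The state $s'$ has loops $\langle a,b;0\rangle$ for all $a,b\in\Gamma$.
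- A copy of an automaton for the weighted words defining Seed leads from $s$, through fresh states, to a state $c$. A weighted letter $(a,j)$ is given the label $\langle a,\varepsilon;j\rangle$. An automaton for All leads from $s'$ to $c$ in the same way. These copies have no transitions into $s$ or $s'$, and none out of $c$.
- The state $c$ has loops $\langle x_1,x_2;0\rangle$ for $(x_1,x_2)\in\Lambda$.
- A transition $\langle\varepsilon,\#;0\rangle$ leads from $c$ to $f$. The state $f$ has loops $\langle\varepsilon,a\bar a;0\rangle$ for $a\in A$.

Property 3 holds because every transition not ending in $f$ satisfies the two inequalities.

For $\delta\in\mathrm{Good}$, consider the sequences of moves from a matched word of $\#L$ to $\delta$, and concatenate the words $x_2$ along each sequence. Since Good is finite, the resulting words form a regular language. Let $Y_\delta$ be $\Gamma^*$ followed by this language. We claim that
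$$\begin{aligned}
U_c={}&\{\langle y\delta,y';\chi\rangle:|y|=|y'|,\ y\neq y',\ (\delta,\chi)\in\mathrm{All}\}\\
&\cup\{\langle y\delta,y;\chi\rangle:y\in\Gamma^*,\ (\delta,\chi)\in\mathrm{Bad}\}\\
&\cup\{\langle y\delta,y;0\rangle:\delta\in\mathrm{Good},\ y\in Y_\delta\}.
\end{aligned}\tag{2}$$

By construction, every triple on the right labels a path to $c$, and the right side contains all labels at the first arrival in $c$. Now append a loop $\langle x_1,x_2;0\rangle$ to a member $\langle y\delta,y';\chi\rangle$ of the right side. Write $y\delta x_1=\hat y\delta'$ with $|\delta'|=|\delta|$. If $\hat y\ne y'x_2$, the result lies in the first set. Otherwise $y=y'$ and $\delta x_1=x_2\delta'$. This is a move, so the triple stays in the second or third set. This proves (2).

We also have
$$U_f=U_c\cdot\{\langle\varepsilon,\sigma;0\rangle:\sigma\in\#H\}.\tag{3}$$
A triple $\langle y\delta,y'\sigma;\chi\rangle$ of this set lies in $V$ exactly when $y=y'$, $\delta=\sigma$ and $\chi=0$. All words of $\#H$ are matched, so only the third set in (2) can contribute. It does contribute when Good is nonempty, because Good then meets $\#H$. This proves property 1.

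### 4.5 Rationality of the residuals

Call a set of formal triples *basic* if it has the form
$$\{\langle y\delta,\ y'\sigma;\ \chi+\psi+j\rangle:\ (y,y')\in E,\ (\delta,\chi)\in X,\ (\sigma,\psi)\in X',\ j\in J\}.$$
Here $E$ is a regular language over $\Gamma\times\Gamma$, so $|y|=|y'|$. The sets $X,X'$ are weighted regular, and $J\subseteq\mathbb Z$ is finite or cofinite. The definition is symmetric in the first two tapes.

Put
$$\widehat U_p=\{\langle z_1,z_2;\chi\rangle:\ \langle\alpha z_1,\alpha z_2;\chi\rangle\in U_p\text{ for some }\alpha\in\Gamma^*\}.$$

**Step 1: each $\widehat U_p$ is a finite union of basic sets.**

Each $U_p$ is such a union, with $\sigma=\varepsilon$ unless $p=f$. This is immediate for the states before $c$, and it follows from (2) and (3) for $c$ and $f$. Cancelling prefixes $\alpha$ with $|\alpha|\le|y|$ replaces $E$ by its left quotient by $\{(a,a):a\in\Gamma\}^*$, which is regular.

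The only other case is $p=f$, $y=y'$ and $\alpha=y\tau$, where $\tau$ is a nonempty common prefix of $\delta$ and $\sigma$.

For $\delta\in\mathrm{Good}$ there are finitely many pairs $(\delta,\tau)$. Each gives the basic set $\{\langle\tau^{-1}\delta,\sigma';0\rangle:\sigma'\in\tau^{-1}(\#H)\}$.

For $(\delta,\chi)\in\mathrm{Bad}$, write $\tau=\#hb$ with $h\in H$ and $b\in A\cup\{\varepsilon\}$. The word $\tau\delta'$ is matched if and only if $b\delta'$ is. Since $h$ can be arbitrarily long, the bound $|\chi|\le|\delta|$ places no restriction on the residual. For each $b$ we therefore obtain exactly
$$\{\langle\delta',\sigma';\chi\rangle:\ \delta'\in\Delta^*,\ \sigma'\in b^{-1}H,\text{ and }\chi\ne0\text{ or }b\delta'\text{ is unmatched}\}.$$
By (1), the last condition is equivalent to "$\chi\neq0$ or $(b\delta',\chi)$ is a value of $K$". The first alternative gives a basic set with all weights zero and $J=\mathbb Z\setminus\{0\}$. The second gives a finite union of basic sets, with the weight of $b$ placed in $J$.

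**Step 2: a description of $\mathrm{Res}(U_p,V)$.**

Write its members as $(u_1',u_2',1^m;\ v_1',v_2',1^n)$. The words $\alpha_1,\alpha_2$ cancelled on the first two tapes are prefixes of the same word $x$, so one is a prefix of the other. We treat the case $\alpha_1=\alpha_2\gamma$. The other case is identical with the two tapes exchanged.

The members arising in this case are exactly those that satisfy, for some $\gamma,\rho,\kappa$,
$$\begin{gathered}
\langle\gamma u_1',u_2';\kappa\rangle\in\widehat U_p,\qquad v_1'=\rho,\qquad v_2'=\gamma\rho,\\
n-m=|\gamma|+2|\rho|-|u_1'|-|u_2'|-\kappa.
\end{gathered}\tag{4}$$
These conditions are necessary because $x=\alpha_2\gamma\rho$ and cancellation preserves the difference of the lengths on the third tape.

Conversely, assume (4) and choose $\alpha$ with $u=\langle\alpha\gamma u_1',\alpha u_2';\kappa\rangle\in U_p$. The loops at $s$ let us take $\alpha$ arbitrarily long, so we may assume $|u_3|\ge m$. Take $x=\alpha\gamma\rho$. Cancelling $(\alpha\gamma,\alpha,1^{|u_3|-m})$ from $u$ and from $(x,x,1^{2|x|})$ gives the required tuple.

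**Step 3: subtracting unary outputs.**

Let $R^+$ and $R^-$ be rational relations whose last coordinates are unary. Then
$$\{(r^+,r^-,1^m,1^n):\ \exists P,N\ \ (r^+,1^P)\in R^+,\ (r^-,1^N)\in R^-,\ n-m=P-N\}$$
is rational.

To see this, take automata that write at most one letter per transition, and interleave them on disjoint tapes. Units of $P$ are written to the $n$-tape and units of $N$ to the $m$-tape. Allow two further kinds of step. In the first, both automata take a unit transition together and nothing is written. In the second, neither automaton moves and one unit is written to each of the two unary tapes.

Every run satisfies $n-m=P-N$. Conversely, any two runs can be interleaved so that their first $\min(P,N)$ units are paired. Steps of the second kind then give every solution $(m,n)$.

**Step 4: the relation (4) is rational.**

By Step 1, we may replace $\widehat U_p$ by one basic set. The factorization $y\delta=\gamma u_1'$ gives
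$$y=y_0y_1,\quad y'=y_0'y_1',\quad\delta=\delta_0\delta_1,\quad\gamma=y_0\delta_0,\quad u_1'=y_1\delta_1,$$
where $|y_0|=|y_0'|$, and either $y_1=\varepsilon$ or $\delta_0=\varepsilon$.

Fix which alternative holds, the sign of $j$, and the states of the automata for $E$ and $X$ at the cuts. There are finitely many choices. For each choice, the pieces $(y_0,y_0')$, $(y_1,y_1')$, $(\delta_0,\chi_0)$, $(\delta_1,\chi_1)$, $(\sigma,\psi)$, $1^{|j|}$ and $\rho$ range independently over regular or weighted regular sets.

Since $\kappa=\chi_0+\chi_1+\psi+j$, the equation in (4) becomes $n-m=P-N$, where
$$\begin{aligned}
P&=(|\delta_0|-\chi_0)+2|\rho|+\max(-j,0),\\
N&=2|y_1|+(|\delta_1|+\chi_1)+(|\sigma|+\psi)+\max(j,0).
\end{aligned}$$
The lengths of $y_0$ and $y_0'$ have cancelled. Every other letter contributes a nonnegative amount to $P$ or $N$, because weights lie in $\{-1,0,1\}$. Consequently
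$$R^+=\{(\rho,\ \delta_0\rho,\ 1^P)\}\quad\text{and}\quad R^-=\{(y_1\delta_1,\ y_1'\sigma,\ 1^N)\}$$
are rational.

Combine them by Step 3, with $R^+$ on the tapes of $v_1',v_2'$ and $R^-$ on the tapes of $u_1',u_2'$. Then concatenate on the left with the rational relation that writes $y_0$ on the tape of $v_2'$ and $y_0'$ on the tape of $u_2'$. The union over the finitely many choices is exactly (4).

This proves property 2, and with it Proposition 5. ∎

## 5. Undecidability on every other graph

### 5.1 The protocol

Suppose two distinct cycles of $G$ share a vertex. If they share exactly one, they form a *figure eight*. Otherwise, take an edge of the second cycle that is not in the first, and extend it along the second cycle in both directions until it meets the first. Together with the first cycle, this gives a *theta*: two vertices joined by three internally disjoint paths.

We use only this subgraph. Every other process has one state and no transitions. We designate three *wires*, each with a $U$-end and a $V$-end. Wires 1 and 2 carry letters of $\Gamma$, and wire 3 carries the letter $1$.

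- **Theta.** The wires are the three paths. All $U$-ends are at one branch vertex and all $V$-ends are at the other. If the theta contains a directed cycle, some wire is directed each way, so one of the two directions is taken by exactly one wire. In that case, choose the names so that wire 1 is the only wire directed from its $U$-end to its $V$-end.
- **Figure eight.** Wires 2 and 3 are the two cycles, with both ends at the common vertex. If such a cycle is directed, its outgoing end is its $V$-end. Wire 1 has no edges.

To *perform* a word at an end of an edge means to send or receive its letters, as the orientation requires. Sequences of actions use fresh intermediate states.

Each internal vertex of a wire is a *relay*, as in [9, Lemma 7.7]. From its idle state, it performs some letter on one edge, performs the same letter on the other edge, and is idle again. If it has one incoming and one outgoing edge, it receives first.

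In a theta, the vertex at the $U$-ends simulates $U$. For a transition labelled $(x_1,x_2,x_3)$, it performs $x_i$ on wire $i$, in the order $i=1,2,3$. The vertex at the $V$-ends repeats the following round: choose $a\in\Gamma$, and perform $a$ on wire 1, $a$ on wire 2, and $11$ on wire 3.

In a figure eight, the common vertex simulates $U$. For a transition labelled $(x_1,x_2,x_3)$, it first performs $x_1$ and $1^{2|x_1|}$ at the $V$-ends of wires 2 and 3. It then performs $x_2$ and $x_3$ at their $U$-ends.

### 5.2 The reachable configurations

Choose a finite path from the initial state of each process. Call this family *compatible* if, on every channel, the word received is a prefix of the word sent. Every run yields a compatible family.

**Lemma 6.** In this protocol, every compatible family comes from a run.

*Proof.* Execute the paths for as long as possible, and suppose some remain unfinished. By compatibility, each unfinished process is waiting on an empty channel whose sender still has a send to perform on it. Following these dependencies gives a directed cycle of empty channels. Each channel on it is awaited by its receiver and has a future send.

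In a theta, this cycle consists of wire 1 and a wire $i\in\{2,3\}$. In a figure eight, it is a wire $i\in\{2,3\}$. The relays on the cycle are idle, since they receive first. In a theta, the vertex at the $V$-ends is waiting on wire 1, so it is between rounds.

The process simulating $U$ is waiting at the $U$-end of wire $i$. Let $(u_1,u_2,u_3)$ label its path in $U$ up to and including the current transition. It has completed the actions belonging to $u_1$. Since the cycle holds no messages, it has already received $|u_1|$ letters on wire $i$ if $i=2$, and $2|u_1|$ letters if $i=3$. It is waiting for one more, so $|u_2|>|u_1|$ or $|u_3|>2|u_1|$.

By Proposition 5(3), the current transition and all later ones end in $f$ and have empty first component. The process therefore has no future send on the cycle, a contradiction. ∎

Let $S^*$ be the composite state in which $U$ is at $f$, all relays are idle, and, in a theta, the other branch vertex is between rounds. At $S^*$, the channels are empty exactly when all words performed along each wire coincide. By Lemma 6 and Proposition 5(1),
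$$S^*\text{ is stable}\iff U_f\cap V\ne\emptyset\iff M\text{ halts}.\tag{5}$$

We next verify the promise. A *pattern* is a finite, possibly empty, sequence of signs. A *chain* with that pattern is a sequence of words $w_0,\dots,w_r$ such that $w_k=w_{k-1}d_k$ if the $k$-th sign is $+$, and $w_{k-1}=w_kd_k$ if it is $-$. The words $d_k$ are its *differences*.

**Lemma 7.** Fix a state $p$ and three patterns. Consider all triples of chains with these patterns such that chain $i$ runs from $u_i$ to $v_i$, for some $u\in U_p$ and $v\in V$. Their tuples of differences form a rational relation.

*Proof.* Adjacent words in a chain are comparable in the prefix order. It follows, by induction outwards, that a shortest word of a chain is a prefix of all its words. Cancelling it leaves the differences unchanged and gives a chain through $\varepsilon$. Conversely, prepending a common word to a chain does not change its differences.

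So the desired tuples are exactly the differences of triples of chains that pass through $\varepsilon$ and whose endpoints form a member of $\mathrm{Res}(U_p,V)$. Fix a position of $\varepsilon$ in each chain; there are finitely many choices.

Start with the rational relation $\mathrm{Res}(U_p,V)$. Work from each of the six endpoints towards the chosen position, keeping one coordinate for the current word.

- If the next word is a prefix of the current one, split the coordinate into the next word and the difference.
- If the next word extends the current one, add an empty coordinate. Then append the same arbitrary word to both coordinates, by concatenating with the rational relation $\{(d,d)\}$.
- At the chosen position, require the current word to be empty and project it away.

Each operation preserves rationality. ∎

**Lemma 8.** The protocol has the rational channel property.

*Proof.* Fix a composite state $S$. It determines the state $p$ reached by the completed transitions of $U$. It also determines the actions already performed in any incomplete transition, round or relay loop.

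In a compatible family ending in $S$, the completed transitions and rounds give $u\in U_p$ and $v\in V$. For each wire $i$ that has edges, list these words in order:

1. $u_i$;
2. the whole word performed at the $U$-end;
3. the two words performed by each relay, in order along the wire;
4. the whole word performed at the $V$-end;
5. $v_i$.

This list is a chain whose pattern is determined by $S$ and the orientations. Differences across edges are the channel contents. All other differences are fixed words determined by $S$. In a figure eight, wire 1 has the empty pattern, which expresses $u_1=v_1$.

Conversely, any three such chains, with $u\in U_p$, $v\in V$ and the prescribed fixed differences, give a compatible family ending in $S$. By Lemma 6, $\mathbf L(S)$ is therefore obtained from the relation in Lemma 7 by fixing some coordinates and adding empty coordinates for unused channels. Hence it is rational. ∎

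Lemma 8 and (5) prove Theorem 1(b) for stability.

### 5.3 Deadlock and control-state reachability

Add two new messages, END and $\bot$, to every channel of $G$. Modify the protocol as follows.

- Give each non-isolated process an *exit path* from its state in $S^*$ through fresh states. On this path it sends END on every outgoing channel, then receives END on every incoming channel, and stops.
- For each process with an outgoing channel, and each of its states except the last exit state, add a transition that sends $\bot$ on a fixed outgoing channel. Each such transition leads to its own fresh dead state. No process ever receives $\bot$.

If $S^*$ was stable, all exit paths can be completed, and this gives a deadlock.

Conversely, consider a reachable deadlock. No $\bot$ has been sent, since the channels are empty. Every process with an outgoing channel must then be in its last exit state, since otherwise it could send $\bot$. Thus END has been sent on every channel, and hence received on every channel. So every non-isolated process left the old protocol at its state in $S^*$, and all old messages were received. Deleting the new steps shows that $S^*$ was stable.

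The same argument shows that the tuple of last exit states is reachable, with any channel contents, if and only if $S^*$ was stable. This handles control-state reachability.

Finally, the promise is preserved. In any run, the new steps can be postponed until after all the old ones. A new composite state $S'$ determines an old composite state $S$ and the exact new steps taken by each process. If these steps receive an END that they do not send, then $\mathbf L(S')$ is empty. Otherwise they can be scheduled in the order: END sends, END receives, $\bot$ sends. Thus $\mathbf L(S')$ is obtained from $\mathbf L(S)$ by requiring emptiness of the channels on which END is received, and then appending fixed words. It is rational.

Together with (5), this completes the proof of Theorem 1. ∎
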